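\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exa}{Example}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Equilipschitz invariant manifolds]{Why are equilipschitz invariant manifolds without conjugate points Lagrangian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lc\subset T^*M$ be a closed connected manifold with the dimension of $M$, invariant by a Tonelli flow and without conjugate points. A theorem of M.-C.~Arnaud states that if $\Lc$ is Lipschitz and its dynamics is equilipschitz along two sequences of times, tending to $+\infty$ and to $-\infty$, then $\Lc$ is $C^1$, Lagrangian and a graph.
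\begin{enumerate}
\item We give a short self-contained proof that $\Lc$ is $C^1$, Lagrangian and a covering of $M$. It needs only one of the two sequences, and $\Lc$ need only be a topological manifold.
\item We show that the graph conclusion is false as stated: it fails on the flat Klein bottle.
\item We prove that $\Lc$ is a graph exactly when its Liouville class comes from $M$. This always happens when $M$ is a torus.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

How much of the geometry of an invariant manifold is forced by the dynamics that it carries? M.~Herman showed in \cite{He} that, in an exact symplectic manifold, a half-dimensional invariant torus is Lagrangian if its dynamics is $C^1$ conjugate to an ergodic rotation. For convex Hamiltonians, M.-C.~Arnaud obtained in \cite{Ar3} a result that needs no ergodicity and also gives regularity. Our aim is to give a simpler proof of it.

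Throughout, $M$ is a closed connected $d$-dimensional manifold, $\pi:T^*M\to M$ is the projection, $V(x)=\ker D\pi(x)$ is the vertical and $\lambda=p\,dq$ is the Liouville form. Norms $\|\cdot\|$ of tangent vectors and Lipschitz constants refer to a fixed Riemannian metric on $T^*M$. The Euclidean norm in a chart is written $|\cdot|$.

\begin{definition}
A \emph{Tonelli Hamiltonian} is a $C^2$ function $H:T^*M\to\R$ that is superlinear in the fibers and whose fiber Hessian $H_{pp}$ is positive definite. Its energy levels are compact, and its flow $(\varphi_t)$ is complete and $C^1$. The orbit of $x$ has \emph{no conjugate points} if
\[
D\varphi_{t-s}V(\varphi_sx)\cap V(\varphi_tx)=\{0\}\qquad\text{for all } s\neq t.
\]
An invariant set has no conjugate points if this holds for all its orbits.
\end{definition}

Here is the result in question. As in its original proof, the submanifold is understood to be closed (compact, without boundary) and connected.

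\begin{claim}[{\cite[Theorem 1.3]{Ar3}}]
Let $\Lc\subset T^*M$ be a $d$-dimensional Lipschitz submanifold, invariant by a Tonelli flow and without conjugate points. Suppose that $(\varphi_{t_n|\Lc})$ and $(\varphi_{-s_n|\Lc})$ are equilipschitz for some sequences $t_n,s_n\to+\infty$. Then $\Lc$ is a $C^1$ Lagrangian graph.
\end{claim}

This cannot be proved exactly as it stands, because the word ``graph'' is wrong for some manifolds $M$.

\begin{exa}\label{klein}
Let $M$ be the Klein bottle, the quotient of $\R^2$ by the group generated by
\[
\alpha(q_1,q_2)=(q_1+1,-q_2),\qquad \beta(q_1,q_2)=(q_1,q_2+1),
\]
and let $H=\frac12(p_1^2+p_2^2)$. The metric is flat, so there are no conjugate points. In $T^*\R^2$, the planes $\{p=(0,1)\}$ and $\{p=(0,-1)\}$ are exchanged by $\alpha$ and preserved by $\beta$. They therefore project onto a single embedded Lagrangian torus $\Lc\simeq\R^2/(2\Z\times\Z)$ of $T^*M$. The flow acts on $\Lc$ by $(q_1,q_2)\mapsto(q_1,q_2+t)$, so $\varphi_{n|\Lc}$ is the identity for every $n\in\Z$. All the hypotheses hold, but $\Lc$ meets every fiber twice.
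\end{exa}

The gap is in \cite[Lemma 3.2]{Ar3}, whose proof takes the deck transformations of $\pi_{|\Lc}$ to preserve the Liouville form. In the example this form is $dq_2$, and the deck transformation changes its sign.

The next theorem gives the other conclusions for every $M$, under weaker hypotheses, and says exactly when the graph conclusion holds.

\begin{theorem}\label{T1}
Let $\Lc\subset T^*M$ be a closed connected topological $d$-manifold, invariant by a Tonelli flow $(\varphi_t)$, such that:
\begin{itemize}
\item $\Lc$ has no conjugate points;
\item $(\varphi_{t_n|\Lc})$ is equilipschitz for some sequence $t_n\to+\infty$.
\end{itemize}
Then:
\begin{enumerate}
\item $\Lc$ is a $C^1$ Lagrangian submanifold transverse to the fibers, and $\pi_{|\Lc}$ is a finite covering of $M$;
\item $\Lc$ is the graph of a closed $C^1$ one-form if and only if the class $[\lambda_{|\Lc}]\in H^1(\Lc,\R)$ belongs to $\pi^*H^1(M,\R)$.
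\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Under these hypotheses, $\Lc$ is a $C^1$ Lagrangian graph in each of the following cases:
\begin{itemize}
\item $M=\T^d$;
\item $\Lc$ is homotopic to the zero section;
\item $\Lc$ is exact, or $\pi_1(M)$ is finite;
\item the Euler characteristic $\chi(M)$ is not zero.
\end{itemize}
\end{corollary}

In particular, the Klein bottle is the only surface on which the original statement fails. Taking $t_n=nT$, we also recover all of \cite[Corollary 3]{Ar3}, which concerns tori of $T^*\T^d$ on which $\varphi_T$ is bi-Lipschitz conjugate to a rotation.

\begin{remark}
\begin{enumerate}
\item The proof in \cite{Ar3} imports from \cite{Ar1} the two Green bundles, their dynamical criterion, and their continuity at the points where they coincide. The two sequences of times serve to make the bundles coincide along $\Lc$, and continuity then turns differentiability into $C^1$ regularity.

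The simplification is to apply the Lipschitz bound to chords of $\Lc$ with \emph{both} ends moving. This gives $C^1$ regularity directly, so the second bundle and the continuity theory are not needed. The one fact that remains follows from a trace inequality, which we prove. Apart from calculus and elementary topology, the proof of theorem \ref{T1} uses only Brouwer's invariance of domain.

\item The ingredients have a history. Lemma \ref{L1} is the forward half of Arnaud's dynamical criterion \cite{Ar1}. The monotone limit in its proof is the construction of Green \cite{Gr}; see also \cite{Ha,Re} for linear systems and \cite{CI} for convex Hamiltonians. Limits of chords form Bouligand's paratingent cone, whose relation with $C^1$ regularity is classical (see \cite{BG}). Arnaud \cite{Ar2} and Zhang \cite{Zh} have placed this cone between the two Green bundles for Aubry--Mather and Aubry sets.

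\item For $M=\T^d$, the passage from a Lagrangian covering to a graph is due to Arnol'd (see \cite{He}). Maximizing a difference of primitives is the idea of \cite[Lemma 3.3]{Ar3}. We maximize over pairs of points, which avoids semi-concave functions.
\end{enumerate}
\end{remark}

The same lemma gives the companion result \cite[Theorem 1.4]{Ar3}. Its graph conclusion needs the same correction, again by example \ref{klein}.

\begin{theorem}\label{T2}
Let $\Lc\subset T^*M$ be a closed connected $d$-dimensional $C^1$ submanifold, invariant by a Tonelli flow and without conjugate points. Suppose that for every $x$ in a dense subset $D$ of $\Lc$ and every $v\in T_x\Lc$, we have $\liminf_{|t|\to\infty}\|D\varphi_tv\|<+\infty$. Then the conclusions of theorem \ref{T1} and of corollary \ref{C1} hold.
\end{theorem}

\subsection{Structure of the article}
Section \ref{S2} is the complete proof of theorem \ref{T1}. Section \ref{S3} derives corollary \ref{C1} and theorem \ref{T2}.

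\section{Proof of theorem \ref{T1}}\label{S2}

All charts of $T^*M$ are cotangent charts $(q,p)$, and tangent vectors are written $v=(h,k)$ accordingly.

\subsection{A trace inequality}\label{ss21}

\begin{lemma}\label{L1}
Suppose that the orbit of $x$ has no conjugate points, and fix a chart at $x$. There is a symmetric matrix $S(x)$ such that every $v=(h,k)\in T_x(T^*M)$ with $\liminf_{t\to+\infty}\|D\varphi_tv\|<+\infty$ satisfies $k=S(x)h$.
\end{lemma}

\begin{proof}
Using any chart at $\varphi_tx$, write
\[
D\varphi_t(x)=\begin{pmatrix}a&b\\ c&e\end{pmatrix},\qquad K=H_{pp}(\varphi_tx).
\]
For $t\ne0$ the block $b$ is invertible, as there are no conjugate points. Put $S_t=-b^{-1}a$. The graph of $S_t$ is the Lagrangian plane $D\varphi_{-t}V(\varphi_tx)$. Hence $S_t$ is symmetric and does not depend on the chart at $\varphi_tx$. Moreover $S_s-S_t$ is invertible for distinct non-zero $s$ and $t$, again because there are no conjugate points.

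The linearized Hamilton equations give $\dot a=Ea+Kc$ and $\dot b=Eb+Ke$, with $E=H_{pq}(\varphi_tx)$. Since $D\varphi_t$ is symplectic, $b^\top e=e^\top b$ and $e^\top a-b^\top c=I$. Therefore
\begin{equation}\label{E1}
\dot S_t=b^{-1}\dot b\,b^{-1}a-b^{-1}\dot a=b^{-1}K(eb^{-1}a-c)=b^{-1}K(b^{-1})^\top>0 .
\end{equation}

As $t\to0^+$ we have $a\to I$ and $b/t\to H_{pp}(x)$, so $tS_t\to-H_{pp}(x)^{-1}$. Thus $S_{-1}-S_t$ is positive definite for small $t>0$. Being always invertible, it stays positive definite for all $t>0$. So $S_t$ increases, as $t\to+\infty$, to a symmetric limit $S(x)$, with
\begin{equation}\label{E2}
S_1\le S(x)\le S_{-1}.
\end{equation}
In particular $\sigma(t)=\tr S_t$ has a finite limit.

Now let $\xi=ah+bk$, which represents $D\pi(D\varphi_tv)$. Then
\[
k-S_th=b^{-1}\xi=(b^{-1}K^{1/2})(K^{-1/2}\xi).
\]
By \eqref{E1}, the squared Hilbert--Schmidt norm of $b^{-1}K^{1/2}$ is $\dot\sigma(t)$. The number $\xi^\top K^{-1}\xi$ does not depend on the chart, and is at most $C\|D\varphi_tv\|^2$ for a constant $C$, because the energy level of $x$ is compact. Hence
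\begin{equation}\label{E3}
|k-S_th|^2\le C\,\dot\sigma(t)\,\|D\varphi_tv\|^2\qquad(t>0).
\end{equation}

Suppose that $\|D\varphi_{t_n}v\|$ is bounded, with $t_n\to+\infty$. The mean value theorem gives $\tau_n\in[t_n,t_n+1]$ with $\dot\sigma(\tau_n)=\sigma(t_n+1)-\sigma(t_n)\to0$. The sequence $\|D\varphi_{\tau_n}v\|$ is bounded too, since $D\varphi_s$ is bounded on the energy level for $0\le s\le 1$. Taking $t=\tau_n$ in \eqref{E3} and letting $n\to\infty$, we get $k=S(x)h$.
\end{proof}

\subsection{From chords to a Lagrangian covering}\label{ss22}

Let $\Lambda$ be a common Lipschitz constant of the maps $\varphi_{t_n|\Lc}$. Fix $x\in\Lc$ and a chart at $x$. Let $y_j\neq z_j$ be points of $\Lc$ tending to $x$, such that $(y_j-z_j)/|y_j-z_j|$ converges to a vector $v$. For each $n$, the map $\varphi_{t_n}$ is $C^1$ on $T^*M$, so
\[
\frac{\|D\varphi_{t_n}v\|}{\|v\|}=\lim_{j\to\infty}\frac{\dist(\varphi_{t_n}y_j,\varphi_{t_n}z_j)}{\dist(y_j,z_j)}\le\Lambda .
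\]
By lemma \ref{L1}, $v$ lies in the graph of $S(x)$. As the unit sphere is compact, it follows that
\begin{equation}\label{E4}
p-p'=S(x)(q-q')+o\big(|q-q'|+|p-p'|\big)
\end{equation}
when $(q,p)$ and $(q',p')$ both tend to $x$ in $\Lc$.

Absorbing the error term, we get $|p-p'|=O(|q-q'|)$. So $\pi$ is injective on a neighborhood of $x$ in $\Lc$. By invariance of domain (a continuous injection between $d$-manifolds without boundary is open), an open neighborhood of $x$ in $\Lc$ is the graph of a continuous map $\eta:U\to\R^d$, with $U$ open.

We now apply \eqref{E4} at each point of this graph. For $q_0\in U$ and $A=S(q_0,\eta(q_0))$, it reads
\[
\eta(q)-\eta(q')=A(q-q')+o(|q-q'|)\qquad\text{as } q,q'\to q_0 .
\]
Taking $q'=q_0$ shows that $\eta$ is differentiable at every $q_0\in U$, with symmetric derivative $A$. The same estimate says that, for every $\varepsilon>0$, the map $q\mapsto\eta(q)-Aq$ is $\varepsilon$-Lipschitz near $q_0$. There, $D\eta$ is within $\varepsilon$ of $A$. Hence $D\eta$ is continuous, and $\eta$ is a closed $C^1$ one-form.

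Thus $\Lc$ is $C^1$, Lagrangian and transverse to the fibers. The map $\pi_{|\Lc}$ is a local diffeomorphism from a compact manifold to a connected one, hence a finite covering. This proves (1).

\subsection{When the covering is a graph}\label{ss23}

If $\Lc$ is the graph of a closed form $\eta$, then $\lambda_{|\Lc}=\pi^*\eta$.

Conversely, suppose that $\lambda_{|\Lc}=\pi^*\theta+du$, where $\theta$ is a closed one-form on $M$ and $u:\Lc\to\R$ is $C^1$. Every local section $\eta$ of $\pi_{|\Lc}$ then satisfies $d(u\circ\eta)=\eta-\theta$. The set
\[
Z=\{(x,y)\in\Lc\times\Lc\ ;\ \pi(x)=\pi(y),\ x\ne y\}
\]
is compact, because $\pi_{|\Lc}$ is locally injective. If it is not empty, then $u(x)-u(y)$ attains its maximum on $Z$ at some pair $(x_1,x_2)$, above a point $q_0$. Let $\eta_1,\eta_2$ be the local sections through $x_1,x_2$. The function $u\circ\eta_1-u\circ\eta_2$ has a local maximum at $q_0$, yet its differential there is $x_1-x_2\neq0$. So $Z$ is empty and $\Lc$ is a graph. This proves (2). \qed

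\begin{remark}
If $k\ne S(x)h$, integrating \eqref{E3} gives $\int_1^\infty\|D\varphi_tv\|^{-2}dt<+\infty$. So the same proof works if the equilipschitz hypothesis is replaced by $\int_1^\infty \mathrm{Lip}(\varphi_{t|\Lc})^{-2}dt=+\infty$. This allows Lipschitz constants of order $\sqrt t$. Linear growth cannot be allowed, as the non-Lagrangian torus of \cite[Proposition 1]{Ar3} shows.
\end{remark}

\section{Proof of corollary \ref{C1} and theorem \ref{T2}}\label{S3}

\subsection{Proof of corollary \ref{C1}}
In the first three cases we check the condition in theorem \ref{T1}(2).
\begin{itemize}
\item If $M=\T^d$, the connected covering $\pi_{|\Lc}$ is isomorphic to $\R^d/\Gamma\to\R^d/\Z^d$ for a subgroup $\Gamma$ of finite index. Every class of $H^1(\Lc,\R)$ is represented by a constant form, and so comes from $M$.
\item If $\Lc$ is homotopic to the zero section, then $\pi_{|\Lc}$ is homotopic to a homeomorphism, so $\pi^*$ is onto.
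\item If $\Lc$ is exact, then $[\lambda_{|\Lc}]=0$. If $\pi_1(M)$ is finite, then $H^1(\Lc,\R)=0$.
\end{itemize}
For the last case, suppose that $\pi_{|\Lc}$ has $m\geq 2$ sheets. The set $Z$ of subsection \ref{ss23} covers $M$ with $m(m-1)$ sheets, and $(x,y)\mapsto x-y$ defines a nowhere vanishing one-form on $Z$. By the Poincar\'e--Hopf theorem, $m(m-1)\chi(M)=\chi(Z)=0$, so $\chi(M)=0$. \qed

\subsection{Proof of theorem \ref{T2}}
We work in a fixed chart. The map $(q,p)\mapsto(q,-p)$ conjugates $(\varphi_{-t})$ to the flow of the Tonelli Hamiltonian $H(q,-p)$, and turns $S_t$ into $-S_{-t}$. So lemma \ref{L1} also holds for $t\to-\infty$, with a symmetric matrix $S'(x)$ that again satisfies \eqref{E2}.

For $x\in D$, the space $T_x\Lc$ lies in the union of the graphs of $S(x)$ and $S'(x)$. Being a $d$-dimensional linear space, it equals one of them. The matrices $S_{\pm1}$ depend continuously on $x\in\Lc$, so $S$ and $S'$ are locally bounded by \eqref{E2}. Since $D$ is dense and $T_x\Lc$ is continuous in $x$, every tangent space of $\Lc$ is the graph of a symmetric matrix.

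Hence $\Lc$ is Lagrangian and transverse to the fibers, and $\pi_{|\Lc}$ is a finite covering. Subsection \ref{ss23} and the proof of corollary \ref{C1} use only these properties. \qed

\end{document}
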